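\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\title{Optimal bounds for non-solutions to equations\\ with constants in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}_{\Gamma}^S}
\newcommand{\Gx}{\Gamma\ast\langle x\rangle}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma\leq\PGL_d(K)$ be a finitely generated group without mixed identities, over any field $K$. We show that every nontrivial equation of length $n$ with constants in $\Gamma$ has a non-solution of word-length $O_d(\rho(n))$, where $\rho(n)$ is the radius of the smallest ball in $\Gamma$ with at least $n$ elements. Up to a factor depending only on $d$, this is optimal for every such group, every finite generating set and every $n$. It sharpens the logarithmic bounds of Bradford--Schneider--Thom and Avni--Gelander, and the uniform logarithmic bound that follows from work of Becker--Breuillard. The method also applies to finite simple linear groups and to groups with connected perfect Zariski closure. Finally, we construct an elementary amenable group in which all nontrivial equations have non-solutions of logarithmic length. This disproves a conjecture of Naor.
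\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group. An element $w$ of the free product $\Gx$ can be evaluated at any $g\in\Gamma$ by substituting $g$ for $x$, and $g$ is a \emph{non-solution} of $w$ if $w(g)\neq e$. A nontrivial $w$ without non-solutions is a \emph{mixed identity}. Groups with no mixed identity are called \emph{MIF}.

Suppose $\Gamma$ is generated by a finite set $S$. Write $|g|_S$ for the word-length of $g$, and $B_S(r)$ for the set of elements of word-length at most $r$. Bradford \cite{Brad} measured the difficulty of finding non-solutions by the \emph{complexity}
\[
\chi_\Gamma^S(w)=\min\{|g|_S : g\in\Gamma,\ w(g)\neq e\}
\]
and the \emph{MIF growth function}
\[
\M(n)=\max\{\chi_\Gamma^S(w) : e\neq w\in\Gx,\ |w|_{S\cup\{x\}}\leq n\}.
\]
He showed that $\M$ always grows at least logarithmically. A group with $\M(n)=O(\log n)$ is called \emph{sharply MIF}. The first examples were found by Bradford, Schneider and Thom.

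\begin{thm}[\cite{BST}]\label{BSTThm}
Let $K$ be a number field and let $\Gamma\leq\PSL_d(K)$ be a finitely generated group which is Zariski-dense in $\PGL_d(\mathbb{C})$. When $d\geq3$, assume that $K$ is the adjoint trace field of $\Gamma$. Then $\Gamma$ is sharply MIF.
\end{thm}

The logarithmic bound has since been extended by Bradford and Sisto \cite{BS} to acylindrically hyperbolic groups with trivial finite radical, and by Avni and Gelander \cite{AG} to all finitely generated MIF subgroups of $\GL_d(\mathbb{C})$. The implied constants in these results depend on $\Gamma$ and $S$. Becker and Breuillard \cite[Corollary 1.5]{BB} proved a logarithmic bound for escape from subvarieties which is uniform in both. Applied to the set of solutions of $w$, it gives $\M(n)\leq C(d)\log n$ for MIF subgroups of $\GL_d(K)$ with connected semisimple Zariski closure, over any field $K$.

The logarithm is not, however, the right bound uniformly in $(\Gamma,S)$. Our main result identifies the right bound as the inverse of the word growth function. For real $n\geq1$ put
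\[
\rho_S(n)=\min\big\{r\in\mathbb{Z}_{\geq0} : |B_S(r)|\geq\min(n,|\Gamma|)\big\}.
\]
MIF groups are infinite, so for them the condition is just $|B_S(r)|\geq n$.

\begin{thm}\label{IntroMainThm}
For every $d\geq2$ there exists $C=C(d)>0$ with the following property. Let $K$ be any field, and let $\Gamma\leq\PGL_d(K)$ be an MIF group generated by a finite set $S$. Then for all $n\geq2$,
\[
C^{-1}\rho_S(n)\leq\M(n)\leq C\rho_S(n).
\]
\end{thm}

Since $\GL_{d-1}(K)$ embeds in $\PGL_d(K)$, this covers every finitely generated linear MIF group, in every characteristic. By Breuillard's uniform Tits alternative, these groups satisfy $\rho_S(n)=O_d(\log n)$. Theorem \ref{IntroMainThm} therefore contains all the bounds on $\M$ for linear groups quoted above. The gain over them is unbounded as $S$ varies: for instance, $\M(n)\leq C(d)$ whenever $n\leq|S|$.

The upper bound remains true for systems of equations, and depends neither on the lengths of the constants nor on the exponents of $x$. Every $w\in\Gx$ has a unique normal form
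\begin{equation}\label{NormalForm}
w=x^{a_0}c_1x^{a_1}\cdots c_kx^{a_k},
\end{equation}
with $c_i\in\Gamma\setminus\{e\}$, and $a_i\neq0$ for $0<i<k$. We say that $w$ has $k$ \emph{constants} and \emph{degree} $\sum_i|a_i|$.

\begin{thm}\label{IntroSystemThm}
Let $\Gamma$ and $S$ be as in Theorem \ref{IntroMainThm}. Any $m$ nontrivial elements of $\Gx$, each with at most $k$ constants, have a common non-solution of word-length at most $C(d)\,\rho_S(m(k+2))$.
\end{thm}

Our proof also makes the constant in Theorem \ref{BSTThm} explicit. Let $h_S=\lim_{r}\frac1r\log|B_S(r)|$ be the exponential growth rate of $\Gamma$.

\begin{coroll}\label{IntroRateCoroll}
Let $\Gamma$ and $S$ be as in Theorem \ref{IntroMainThm}. Then
\[
\frac{1}{2h_S}\leq\liminf_{n\to\infty}\frac{\M(n)}{\log n}
\leq\limsup_{n\to\infty}\frac{\M(n)}{\log n}\leq\frac{(d^2-1)^2}{h_S}.
\]
\end{coroll}

The upper bounds must depend on $d$. For each $d\geq3$, Proposition \ref{DimProp} gives an example in which the lower limit is at least $d^2/(36h_S)$. We have not determined the correct power of $d$.

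\begin{qu}
Can $(d^2-1)^2$ be replaced by $O(d^2)$ in Corollary \ref{IntroRateCoroll}?
\end{qu}

In a group which does have mixed identities, one can still look for short non-solutions to the remaining equations. Here and below, Zariski closures are taken over an algebraic closure of $K$.

\begin{thm}\label{IntroNonMIFThm}
Let $\Gamma\leq\PGL_d(K)$ be generated by a finite set $S$ and have Zariski closure $G$. Let $n\geq2$, and let $w\in\Gx$ have degree at most $n$ and at least one non-solution in $\Gamma$.
\begin{itemize}
\item[(i)] If $G$ is nonabelian and simple as an abstract group, then $\chi_\Gamma^S(w)\leq C(d)\rho_S(n)$.
\item[(ii)] If $G$ is connected and perfect, then $\chi_\Gamma^S(w)\leq C(d)\log n$.
\end{itemize}
\end{thm}

Part (i) includes the finite simple groups of bounded Lie rank, with arbitrary generating sets. Both parts come from a statement about escape from subvarieties, Theorem \ref{EscapeThm}. For symmetric generating sets, that theorem sharpens \cite[Corollary 1.5]{BB} for simple groups and extends it to perfect groups.

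The proofs in \cite{BST,AG} rely on expansion in finite quotients, and that in \cite{BB} on a spectral gap obtained from Diophantine heights. Our central estimate needs only B\'ezout's theorem. Here is the argument when $\Gamma$ is Zariski-dense in $\PGL_2$. The solutions of a word of length $n$ are cut out by forms of degree at most $n$ in the matrix entries. The common zero set of \emph{all} such forms vanishing on $B_S(r)$ has at most $n^3$ irreducible components. If $|B_S(r)|>n^3$, it must therefore contain a curve $W$. Translations preserve degrees, so a form of degree at most $n$ that vanishes on $B_S(3r+9)$ also vanishes on $z_1Wz_2Wz_3W$ for all $z_i\in B_S(3)$. For suitable $z_i$ this product is dense in $\PGL_2$, and so the form is zero.

In general this argument yields a zero estimate (Proposition \ref{ZeroProp}) in the tradition of Masser--W\"ustholz \cite{MW} and Philippon \cite{Phi}; see \cite{Hui} for noncommutative groups. The essential point for us is that the obstructing subgroup is normal. The proof combines the bounded-degree closure of a set, studied by Nie and Wang \cite{NW}, with the classical argument for generating an algebraic group by irreducible subsets \cite[\S2.2]{Bor}. Escape from subvarieties by way of B\'ezout's theorem goes back to Eskin, Mozes and Oh \cite{EMO}.

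Outside linear groups, MIF growth can be superlogarithmic \cite{BST}, and indeed arbitrarily fast \cite{Lod}. The sharply MIF groups of \cite{AG,BS} are nonamenable, and their non-solutions are produced by random walks. Naor conjectured that this is always the mechanism \cite[Conjecture 1.3]{AG}. Precisely, the conjecture says that for the simple random walk $(\gamma_j)$ on a sharply MIF group there are $C,c>0$ such that
\begin{equation}\label{NaorEq}
\mathbb{P}\big(w(\gamma_j)=e\big)\leq C\,|w|_{S\cup\{x\}}\exp(-cj)
\end{equation}
for all nontrivial $w$ and all $j\geq1$. Avni and Gelander verified this for complex linear groups. It fails in general.

\begin{thm}\label{IntroAmenThm}
There is a $2$-generated elementary amenable group which is sharply MIF. It does not satisfy \eqref{NaorEq}.
\end{thm}

\section{Linear groups over arbitrary fields}

Enlarging the field, we assume from now on that $K$ is algebraically closed. Put $D=d^2-1$ and $\mathbb{G}=\PGL_d(K)$, an open subset of the projective space $\mathbb{P}^D$ of nonzero matrices up to scalars. Topological terms refer to the Zariski topology. Let $\Gamma\leq\mathbb{G}$ be generated by the finite set $S$, and abbreviate $B_S(r)$ to $B(r)$. Radii are always nonnegative integers. The upper bounds for MIF groups all follow from one explicit statement.

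\begin{thm}\label{TechThm}
Suppose $\Gamma$ is MIF. Let $\ell\geq1$, and let $w_1,\ldots,w_m\in\Gx$ be nontrivial words whose degrees sum to at most $\ell$. If
\[
|B(r)|>\big((d-1)\ell\big)^D,
\]
then $w_1,\ldots,w_m$ have a common non-solution in $B(D(r+D))$.
\end{thm}

We prove this first, and then deduce Theorems \ref{IntroMainThm} and \ref{IntroSystemThm} and Corollary \ref{IntroRateCoroll}.

Say that $X\subseteq\mathbb{G}$ has \emph{level} $n$ if it is the common zero set in $\mathbb{G}$ of a family of forms (homogeneous polynomials in the matrix entries) of degree at most $n$. The union of a set of level $n$ and a set of level $n'$ has level $n+n'$. For $A\subseteq\mathbb{G}$, let $\cl_n(A)$ be the smallest set of level $n$ containing $A$.

\begin{lem}\label{LevelLem}
If $w\in\Gx$ has degree $\ell$, then $\{g\in\mathbb{G}:w(g)=e\}$ has level $(d-1)\ell$.
\end{lem}

\begin{proof}
Lift the constants to $\GL_d(K)$. Substitute a matrix of indeterminates for $x$, and its adjugate for $x^{-1}$. The entries of the resulting matrix are forms of a common degree, which is at most $(d-1)\ell$. We have $w(g)=e$ exactly when this matrix is scalar at $g$, and this is a system of linear conditions on its entries.
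\end{proof}

Part (i) of the next lemma is a standard form of B\'ezout's inequality; compare \cite{HS}.

\begin{lem}\label{ClosureLem}
Let $n\geq1$ and $A,A'\subseteq\mathbb{G}$. Then:
\begin{itemize}
\item[(i)] $\cl_n(A)$ has at most $n^D$ irreducible components;
\item[(ii)] $\cl_n(A)\cl_n(A')\subseteq\cl_n(AA')$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $X\subseteq\mathbb{P}^D$ be the zero set of a family of forms of degree at most $n$. We claim that for every irreducible closed $V\subseteq\mathbb{P}^D$, the set $V\cap X$ has at most $\deg(V)n^{\dim V}$ components. This is clear if $V\subseteq X$ or $\dim V=0$. Otherwise some form $f$ in the family does not vanish identically on $V$. By B\'ezout's theorem, the components of $V\cap\{f=0\}$ have dimension $\dim V-1$, and their degrees sum to at most $n\deg V$. The claim follows by induction on $\dim V$. Now take $V=\mathbb{P}^D$, and intersect with the open set $\mathbb{G}$.

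(ii) Let $f$ be a form of degree at most $n$ vanishing on $AA'$. Left and right translates of $f$ are forms of the same degree. For $a'\in A'$, the form $g\mapsto f(ga')$ vanishes on $A$, and hence on $\cl_n(A)$. So for $g\in\cl_n(A)$, the form $g'\mapsto f(gg')$ vanishes on $A'$, and hence on $\cl_n(A')$.
\end{proof}

The following zero estimate holds for every finitely generated $\Gamma\leq\mathbb{G}$.

\begin{propn}\label{ZeroProp}
Let $n\geq1$ and $r\geq0$. There exist a closed connected subgroup $N\leq\mathbb{G}$, normalized by $\Gamma$, and an element $\gamma\in\Gamma$ such that:
\begin{itemize}
\item[(i)] $B(r)$ is covered by at most $n^D$ cosets of $N$;
\item[(ii)] $\gamma N\subseteq\cl_n\big(B(D(r+D))\big)$.
\end{itemize}
\end{propn}

\begin{proof}
Let $W_1,\ldots,W_q$ be those irreducible components of $\cl_n(B(r))$ which meet $B(r)$, and choose $g_i\in W_i\cap B(r)$. By Lemma \ref{ClosureLem}(i), $q\leq n^D$. For $j\geq0$, let $N_j$ be the smallest closed subgroup of $\mathbb{G}$ containing all the sets
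\[
zW_ig_i^{-1}z^{-1}\qquad(1\leq i\leq q,\ z\in B(j)).
\]
Each of these sets is irreducible and contains $e$, so it lies in the identity component of $N_j$. Hence $N_j$ is connected. We have $sN_js^{-1}\subseteq N_{j+1}$ for all $s\in B(1)$, and in particular $N_j\subseteq N_{j+1}$. As $\dim\mathbb{G}=D$, there is $j\leq D$ with $N_j=N_{j+1}$. Fix this $j$ and put $N=N_j$. Then $\Gamma$ normalizes $N$. Moreover $B(r)\subseteq\bigcup_iW_i\subseteq\bigcup_iNg_i$, which proves (i).

For (ii), we construct irreducible closed sets $Z_0,Z_1,\ldots$ in $\mathbb{G}$ satisfying
\begin{equation}\label{ZEq}
Z_p\cap\Gamma\neq\emptyset,\qquad\dim Z_p\geq p,\qquad Z_p\subseteq\cl_n\big(B(p(r+D))\big).
\end{equation}
Start with $Z_0=\{e\}$. Given $Z_p$, suppose there are $z\in B(j)$ and $i$ such that the irreducible set $\overline{Z_pzW_i}$ has dimension greater than $\dim Z_p$. Then take this set as $Z_{p+1}$. It contains $Z_pzg_i$, so it meets $\Gamma$. It satisfies the last condition of \eqref{ZEq} by Lemma \ref{ClosureLem}(ii), since $j\leq D$ and sets of level $n$ are closed.

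The construction stops at some $Z=Z_p$ with $p\leq D$. For every $z\in B(j)$ and every $i$, the irreducible set $\overline{ZzW_i}$ then has dimension $\dim Z$. For each $y\in W_i$ it contains the closed set $Zzy$ of the same dimension, so the two are equal. In particular $Zzy=Zzg_i$, that is,
\[
Z\cdot zyg_i^{-1}z^{-1}=Z.
\]
The closed subgroup $\{g\in\mathbb{G}:Zg=Z\}$ therefore contains $N$. Any $\gamma\in Z\cap\Gamma$ satisfies $\gamma N\subseteq Z$, and (ii) follows from \eqref{ZEq}.
\end{proof}

The MIF hypothesis enters through the next lemma.

\begin{lem}\label{CosetLem}
Let $\Gamma$ be MIF and let $\Delta$ be a nontrivial normal subgroup. Then no nontrivial $w\in\Gx$ vanishes on a coset of $\Delta$. In particular, $\Delta$ satisfies no law.
\end{lem}

\begin{proof}
Suppose $w\neq e$ vanishes on $\gamma\Delta$. The substitution $x\mapsto\gamma x$ is an automorphism of $\Gx$, so we may assume $\gamma=e$. Choose $e\neq c\in\Delta$ and put $u=xcxcx^{-2}$. For $g\in\Gamma$ we have $u(g)=(gcg^{-1})(g^2cg^{-2})\in\Delta$, so $w(u)$ vanishes on $\Gamma$. On the other hand, the normal form of each nonzero power of $u$ begins and ends with a nonzero power of $x$. Substituting $u$ into \eqref{NormalForm} therefore gives a nontrivial element, contradicting MIF.

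If $\Delta$ satisfies a law, then it satisfies a law $v$ in two variables. Since $x$ and $cxc^{-1}$ freely generate a free group, $v(x,cxc^{-1})$ would be a nontrivial word vanishing on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TechThm}]
Put $n=(d-1)\ell$ and $X_i=\{g\in\mathbb{G}:w_i(g)=e\}$. By Lemma \ref{LevelLem}, $X=\bigcup_iX_i$ has level $n$. Suppose that $B(D(r+D))\subseteq X$, and let $N$ and $\gamma$ be as in Proposition \ref{ZeroProp}. Then $\gamma N\subseteq X$. As $\gamma N$ is irreducible, it lies in a single $X_i$.

Since $|B(r)|>n^D$, two distinct elements of $B(r)$ lie in the same coset of $N$. Thus $\Delta=N\cap\Gamma$ is a nontrivial normal subgroup of $\Gamma$, and $w_i$ vanishes on $\gamma\Delta$. This contradicts Lemma \ref{CosetLem}.
\end{proof}

Theorem \ref{TechThm} bounds $\M(n)$ in terms of $\rho_S$ evaluated at a power of $n$. To remove the power we use the following theorem of Eberhard, Murphy, Pyber and Szab\'o, which builds on the product theorems of \cite{BGT,PS}.

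\begin{thm}[\cite{EMPS}]\label{ProductThm}
For every $\nu$ there is an integer $\beta\geq3$ with the following property. Let $K$ be any field, and let $A\subseteq\GL_\nu(K)$ be a finite symmetric set containing the identity. Suppose $|AAA|\leq L|A|$, where $L\geq2$. Then there are subgroups $H\trianglelefteq\Lambda\trianglelefteq\langle A\rangle$ such that $A$ is covered by at most $L^\beta$ cosets of $\Lambda$, the quotient $\Lambda/H$ is nilpotent, and $H\subseteq A^\beta$.
\end{thm}

We also record the uniform Tits alternative. It is not used in the proof of Theorem \ref{IntroMainThm}.

\begin{thm}[\cite{Bre}]\label{TitsThm}
For every $\nu$ there is an integer $T$ with the following property. If $K$ is any field, and a finite set $S\subseteq\GL_\nu(K)$ generates a group which is not virtually soluble, then $B_S(T)$ contains two elements freely generating a free group.
\end{thm}

Both theorems apply to subsets of $\mathbb{G}$ with $\nu=d^2$, because $\mathbb{G}$ acts faithfully on the $d\times d$ matrices by conjugation.

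\begin{lem}\label{PowerLem}
Suppose that $\Gamma$ either has no nontrivial finite-by-nilpotent normal subgroup, or is a nonabelian finite simple group. There is $C=C(d)$ such that for all $n\geq2$ and $a\geq1$,
\[
\rho_S(n^a)\leq Ca^C\rho_S(n).
\]
In particular this holds if $\Gamma$ is MIF.
\end{lem}

\begin{proof}
We may assume $\Gamma$ is nontrivial, so that $\rho_S(n)\geq1$. Let $\beta$ be as in Theorem \ref{ProductThm}. We claim that for $r\geq2^\beta$,
\begin{equation}\label{GrowEq}
B(\beta r)=\Gamma\qquad\text{or}\qquad|B(\beta r)|\geq|B(r)|^{1+1/\beta}.
\end{equation}
Suppose $B(\beta r)\neq\Gamma$ and put $A=B(r)$. Balls grow strictly until they exhaust $\Gamma$, so $|A|>r\geq2^\beta$. Apply Theorem \ref{ProductThm} with $L=\max(2,|AAA|/|A|)$. The normal subgroup $\Lambda$ is finite-by-nilpotent, so under the first hypothesis it is trivial. Under the second it is also trivial, since otherwise $\Gamma=\Lambda=H\subseteq B(\beta r)$. Hence $|A|\leq L^\beta$. This forces $L>2$, so $|AAA|=L|A|\geq|A|^{1+1/\beta}$, proving \eqref{GrowEq}.

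Start from $r=2^\beta\rho_S(n)$ and apply \eqref{GrowEq} $j$ times, where $j=\lceil\log a/\log(1+1/\beta)\rceil$. We obtain $\rho_S(n^a)\leq\beta^j2^\beta\rho_S(n)$, which is a bound of the required form. The last assertion follows from Lemma \ref{CosetLem}, since every finite-by-nilpotent group satisfies a law.
\end{proof}

For the lower bounds we combine words by iterated commutators, as in \cite{Brad}. We include the proof in order to have absolute constants. If $c$ is an automorphism of a tree without inversions, $\Min(c)$ denotes its fixed subtree when $c$ is elliptic, and its axis when $c$ is hyperbolic; see \cite{Ser}.

\begin{lem}\label{CommLem}
Suppose $\Gamma$ is nontrivial, and let $w_1,\ldots,w_m\in\Gx$ be nontrivial words of length at most $L$. There is a nontrivial $w\in\Gx$ of length at most $4m^2(L+2)$ which vanishes at every $g\in\Gamma$ at which some $w_i$ vanishes.
\end{lem}

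\begin{proof}
Fix $e\neq s\in S$. We claim that for nontrivial $u,v\in\Gx$ there is $z\in\{e,x,s\}$ with $[u,zvz^{-1}]\neq e$. Edge stabilizers in the Bass--Serre tree of $\Gx$ are trivial. So $\Min(v)$ is a vertex or a line, and commuting nontrivial elements have the same $\Min$. If the claim fails, then $x$ and $s$ both preserve $\Min(v)$. The elliptic element $x$ preserves no line, since $x^2$ would fix that line pointwise. Thus $\Min(v)$ is the vertex with stabilizer $\langle x\rangle$. But $s$ moves this vertex, and the claim follows.

The word $[u,zvz^{-1}]$ vanishes wherever $u$ or $v$ does. If $u$ and $v$ have length at most $L'$, then it has length at most $4L'+4\leq4(L'+2)-2$. Repeat some of the $w_i$ so that their number is $2^j\leq2m$, and combine them in pairs for $j$ rounds. The result has length at most $4^j(L+2)$.
\end{proof}

Applying Lemma \ref{CommLem} to the words $xg^{-1}$ with $g\in B(r)$ gives
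\begin{equation}\label{LowerEq}
\M\big(4(r+3)|B(r)|^2\big)\geq r+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{IntroMainThm}]
A word of length at most $n$ has degree at most $n$. For $n\geq2$ we have $(d-1)n<n^d$, so Theorem \ref{TechThm} applies with $\ell=n$ and $r=\rho_S(n^{dD})$. This gives
\[
\M(n)\leq D\big(\rho_S(n^{dD})+D\big).
\]
The upper bound now follows from Lemma \ref{PowerLem} and $\rho_S(n)\geq1$.

For the lower bound, first let $n<12$. Then $\rho_S(n)\leq11$, while the word $x$ shows that $\M(n)\geq1$. If $n\geq12$, let $r$ be maximal with $12|B(r)|^3\leq n$. Since $r+3\leq3|B(r)|$, \eqref{LowerEq} gives $\M(n)\geq r+1$. Put $q=|B(r+1)|\geq2$. Then $n<12q^3\leq q^7$, and Lemma \ref{PowerLem} yields
\[
\rho_S(n)\leq\rho_S(q^7)\leq C(d)\rho_S(q)=C(d)(r+1)\leq C(d)\M(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroSystemThm}]
By Lemma \ref{CosetLem}, $\Gamma$ is not virtually soluble. Theorem \ref{TitsThm} therefore gives an element $b\in B(T)$ of infinite order, with $T$ depending only on $d$. Let $w_1,\ldots,w_m$ be the given words, and put $w_i'=w_i(xbx^{-1})$. This substitution replaces each nontrivial power $x^a$ in \eqref{NormalForm} by $xb^ax^{-1}$. Hence $w_i'$ is nontrivial, of degree at most $2(k+1)$.

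Put $q=m(k+2)\geq2$. The degrees of the $w_i'$ sum to at most $2q$, and $2(d-1)q<q^{d+1}$. By Theorem \ref{TechThm}, the $w_i'$ have a common non-solution $g$ with $|g|_S\leq D(\rho_S(q^{(d+1)D})+D)$. Then $gbg^{-1}$ is a common non-solution of the $w_i$. Its length is at most $2|g|_S+T$, which is $O_d(\rho_S(q))$ by Lemma \ref{PowerLem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{IntroRateCoroll}]
As in the last proof, $\Gamma$ has a nonabelian free subgroup, so $h_S>0$. By submultiplicativity, $|B(r)|\geq\exp(h_Sr)$ for all $r$. Theorem \ref{TechThm}, with $r=\lfloor(D/h_S)\log((d-1)n)\rfloor+1$, now shows that for every $n\geq1$,
\[
\M(n)\leq\frac{D^2}{h_S}\log\big((d-1)n\big)+D(D+1).
\]
The lower bound follows from \eqref{LowerEq}, because $\M$ is nondecreasing and $4(r+3)|B(r)|^2=\exp((2h_S+o(1))r)$.
\end{proof}

\section{Applications}

\subsection{Zariski-dense subgroups of $\PGL_d$}

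The groups in Theorem \ref{BSTThm} are MIF by a theorem of Tomanov \cite{Tom}. For convenience we give a short proof of this known fact which is valid in every characteristic. It shows that our results apply to all finitely generated Zariski-dense subgroups of $\PGL_d$, with no condition on the field or on traces.

\begin{propn}\label{DenseProp}
Every Zariski-dense subgroup of $\mathbb{G}$ is MIF.
\end{propn}

\begin{proof}
Solution sets are closed, so it is enough to find a non-solution in $\mathbb{G}$ to each nontrivial $w$. This is clear if $w$ is conjugate to a constant or to a power of $x$. Otherwise we may conjugate so that $w=x^{a_1}c_1\cdots x^{a_k}c_k$, with all $a_i\neq0$ and each $c_i$ represented by a non-scalar matrix.

For a non-scalar matrix $c$, choose a vector $v$ with $v$ and $cv$ independent. In a basis whose first and last vectors are $v$ and $cv-v$, the $(1,1)$ and $(d,1)$ entries of $c$ equal $1$. Exchanging these two vectors deals with the other two corners. So each corner entry of $z^{-1}cz$ is a nonzero regular function of $z\in\GL_d(K)$. As $\GL_d(K)$ is irreducible, we may choose a basis in which all four corner entries of every $c_i$ are nonzero.

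Let $F(\tau)$ be the matrix obtained by substituting $\diag(\tau,1,\ldots,1,\tau^{-1})$ into $w$. With $\ell=\sum|a_i|$, the coefficient of $\tau^\ell$ in $\tr F(\tau)$ is a product of corner entries, so $F$ is not constant. Its determinant is constant. If $F(\tau)$ were scalar for all $\tau\in K^\times$, then $F=\phi I$ for a Laurent polynomial $\phi$ with $\phi^d$ constant. Then $F$ would be constant, a contradiction.
\end{proof}

For example, let $\Gamma$ be a finitely generated nonelementary Kleinian group, such as a nonabelian free group or the fundamental group of a closed orientable hyperbolic surface or $3$-manifold. It is Zariski-dense in $\PGL_2(\mathbb{C})$. For every finite generating set, Theorem \ref{TechThm} gives
\[
|B_S(r)|>n^3\quad\Longrightarrow\quad\M(n)\leq3r+9.
\]

\subsection{Dependence on the dimension}

\begin{propn}\label{DimProp}
For every $d\geq3$ there is an MIF group $\Gamma\leq\PGL_d(\mathbb{F}_2(t))$ with a finite generating set $S$ such that
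\[
\liminf_{n\to\infty}\frac{\M(n)}{\log n}\geq\frac{d^2}{36h_S}.
\]
Consequently the constant in Theorem \ref{IntroMainThm} satisfies $C(d)\geq d^2/36$.
\end{propn}

\begin{proof}
Let $P_r$ be the $\mathbb{F}_2$-span of $t^{-r},\ldots,t^r$. Let $S$ be the image in $\PGL_d$ of the set of invertible matrices $g$ such that $g$ and $g^{-1}$ have all entries in $P_1$, and put $\Gamma=\langle S\rangle$. Every element of $B(r)$ is represented by a matrix with entries in $P_r$.

Write $E_{ij}$ for the matrix units. Let $i\neq j$, and let $\delta$ be diagonal with $t$ in position $i$ and $1$ elsewhere. For $\alpha=\sum_p\alpha_pt^p\in P_r$ we have
\[
I+\alpha E_{ij}=\prod_{p=-r}^r\delta^p(I+\alpha_pE_{ij})\delta^{-p}.
\]
After cancelling adjacent powers of $\delta$, this shows that $I+\alpha E_{ij}\in B(6r+1)$. In particular $\Gamma$ meets each root subgroup in an infinite set. It is therefore Zariski-dense, and MIF by Proposition \ref{DenseProp}.

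The set $S$ contains the block matrices $\left(\begin{smallmatrix}tI&M\\0&I\end{smallmatrix}\right)$, where $M$ is any $\lfloor d/2\rfloor\times\lceil d/2\rceil$ matrix over $\mathbb{F}_2$. A product of $r$ of them has lower right block $I$ and upper right block $M_1+tM_2+\cdots+t^{r-1}M_r$. These products are distinct in $\PGL_d$, so
\[
h_S\geq\lfloor d^2/4\rfloor\log2\geq\tfrac29d^2\log2.
\]

For $(\alpha,\alpha')\in P_r^2\setminus\{(0,0)\}$, put $Y=\alpha E_{31}+\alpha'E_{32}$ and
\[
w_{\alpha,\alpha'}=\big(x(I+E_{12})x^{-1}(I+Y)\big)^4.
\]
These are fewer than $2^{4r+2}$ nontrivial words, of length $O(r+1)$. Let $g$ be an invertible matrix with entries in $P_r$. We can choose $(\alpha,\alpha')$ with $\alpha g_{11}+\alpha'g_{21}=0$: take $(g_{21},g_{11})$ if this is nonzero, and $(1,0)$ otherwise. With $X=gE_{12}g^{-1}$ we then have $X^2=Y^2=YX=0$. Thus $(X+Y+XY)^3=0$, and in characteristic two it follows that $((I+X)(I+Y))^4=I$. That is, $w_{\alpha,\alpha'}(g)=e$.

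Lemma \ref{CommLem} now gives a nontrivial word of length $O((r+1)2^{8r})$ vanishing on $B(r)$. Hence
\[
\liminf_{n\to\infty}\frac{\M(n)}{\log n}\geq\frac1{8\log2}\geq\frac{d^2}{36h_S}.
\]
The last assertion follows because $\rho_S(n)\sim(\log n)/h_S$.
\end{proof}

\subsection{Simple and perfect groups}

\begin{thm}\label{EscapeThm}
Let $\Gamma\leq\mathbb{G}$ be generated by a finite set $S$ and have Zariski closure $G$. Let $n\geq2$, and let $X\subseteq\mathbb{G}$ be a set of level $n$ which does not contain $\Gamma$. Let $R$ be the least word-length of an element of $\Gamma\setminus X$.
\begin{itemize}
\item[(i)] If $G$ is nonabelian and simple as an abstract group, then $R\leq C(d)\rho_S(n)$.
\item[(ii)] If $G$ is connected and perfect, then $R\leq C(d)\log n$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose $r$ satisfies $D(r+D)<R$, and take $N$ and $\gamma$ from Proposition \ref{ZeroProp}. Then $\gamma N\subseteq X$, so $N$ does not contain $\Gamma$. The normalizer of $N$ is closed, and therefore contains $G$. Thus $N\cap G$ is a proper closed normal subgroup of $G$, and the image of $B(r)$ in $Q=G/(N\cap G)$ has at most $n^D$ elements.

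(i) Here $N\cap G$ is trivial, so $|B(r)|\leq n^D$. Also $B(r)\neq\Gamma$, since $r<R$. Hence $r<\rho_S(n^{D+1})$. It follows that
\[
R\leq D\big(\rho_S(n^{D+1})+D\big),
\]
and it remains to check that Lemma \ref{PowerLem} applies. If $G$ is finite, then $\Gamma=G$ is a nonabelian finite simple group. Suppose $G$ is infinite. The closure of a finite-by-nilpotent normal subgroup of $\Gamma$ is a finite-by-nilpotent normal subgroup of the infinite simple group $G$, so it is trivial.

(ii) Here $Q$ is a nontrivial connected perfect linear algebraic group of dimension at most $D$. Its quotient by its radical is a nontrivial connected semisimple group. The adjoint representation of that quotient gives a morphism $Q\to\GL_D(K)$ whose image is connected and not soluble. The image of $\Gamma$ is dense in this image, so it is not virtually soluble. By Theorem \ref{TitsThm}, the image of $B(r)$ has at least $2^{\lfloor r/T\rfloor}$ elements, with $T$ depending only on $d$. Hence $r<r_0:=T(\lfloor D\log_2n\rfloor+1)$, and it follows that $R\leq D(r_0+D)$.
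\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroNonMIFThm}]
Apply Theorem \ref{EscapeThm} to the solution set of $w$, which has level $(d-1)n$ by Lemma \ref{LevelLem}. As $(d-1)n\leq n^d$, part (ii) is immediate, and part (i) follows from Lemma \ref{PowerLem}.
\end{proof}

\begin{rmrk}
Let $\Gamma\leq\mathbb{G}$ be a nonabelian finite simple group. Since $\rho_S(2)=1$, Lemma \ref{PowerLem} gives $\rho_S(n)\leq C(\log_2n)^C$. So a word of length $n$ with any non-solution in $\Gamma$ has one of length polylogarithmic in $n$, independently of $|\Gamma|$ and $S$.
\end{rmrk}

\begin{rmrk}
Perfectness cannot be dropped from Theorem \ref{EscapeThm}(ii). A connected $G$ which is not perfect has a nontrivial morphism $\psi$ to the additive or multiplicative group. The set $\psi(B(r))$ has size polynomial in $r$, so its preimage is a proper closed subset of $G$, of level polynomial in $r$, which contains $B(r)$. Perfectness likewise governs expansion in congruence quotients over $\mathbb{Q}$ \cite{SGV}. An extension of the uniform spectral gap of \cite{BB} to perfect groups is announced in that paper.
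\end{rmrk}

\section{Elementary amenable groups}

We now prove Theorem \ref{IntroAmenThm}. The group is a direct limit of HNN extensions of finite groups, following Olshanskii, Osin and Sapir \cite{OOS}. Jacobson \cite{Jac} showed that such limits can be MIF, and Arzhantseva and Finn-Sell \cite{AFS} study selflessness, a weaker quantitative property, for his groups. To reach the logarithmic bound we need an estimate in the approximating groups that does not depend on the orders of their finite subgroups. This is Proposition \ref{TreeProp}.

Let $A_{-1}$ be trivial and let $A_0=\langle y_0\rangle$ have order two. We shall choose finite groups $A_m=\langle y_0,\ldots,y_m\rangle$ such that both $y_i\mapsto y_i$ and $y_i\mapsto y_{i+1}$ define embeddings $A_{m-1}\to A_m$. We regard the first as an inclusion, and form the HNN extension
\[
\Gamma_m=\langle A_m,t\mid ty_it^{-1}=y_{i+1}\ (0\leq i<m)\rangle.
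\]
It is generated by $S=\{y_0,t\}$, and we write $y_i=t^iy_0t^{-i}$ for all $i\in\mathbb{Z}$. Put $R_m=2^m(10m+17)$.

\begin{lem}\label{TowerLem}
The groups $A_m$ can be chosen so that for all $m\geq0$:
\begin{itemize}
\item[(i)] the identity on $S$ extends to an epimorphism $\Gamma_m\to\Gamma_{m+1}$ which is injective on $B_S(R_m)$;
\item[(ii)] $\bigcap_{i=0}^{m+1}t^iA_mt^{-i}$ is trivial in $\Gamma_m$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $A_m$ has been chosen. Let $A_m'$ be a copy of it with generators renamed $y_1,\ldots,y_{m+1}$. Let $P$ be the amalgamated product of $A_m$ and $A_m'$ over $\langle y_1,\ldots,y_m\rangle\cong A_{m-1}$. Comparing presentations, we see that $\Gamma_m$ is also the HNN extension of $P$ in which $t$ conjugates $A_m$ to $A_m'$.

Write each nontrivial element of $B_S(2R_m)$ in reduced form for this second HNN decomposition. Let $F\subseteq P$ be a finite set containing $A_m\cup A_m'$ and all elements of $P$ that occur in these expressions. As an amalgam of finite groups, $P$ is virtually free, and hence residually finite. Let $A_{m+1}$ be a finite quotient of $P$ into which $F$ injects. Then both required maps $A_m\to A_{m+1}$ are embeddings. An element of $F$ lies in $A_m$ (respectively $A_m'$) exactly when its image lies in the image of that subgroup. The chosen expressions therefore remain reduced in $\Gamma_{m+1}$, and Britton's lemma gives (i).

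For (ii), note that in $\Gamma_m$ we have
\[
A_j\cap tA_jt^{-1}=tA_{j-1}t^{-1}\qquad(0\leq j\leq m).
\]
For $j=m$ this holds in the amalgam $P\leq\Gamma_m$. For $j<m$ it holds in $A_{j+1}\leq A_m$, since $A_j\cup A_j'$ injects into $A_{j+1}$. Put $I_j=\bigcap_{i=0}^jt^iA_mt^{-i}$, so that $I_{j+1}=I_j\cap tI_jt^{-1}$. Induction on $j$ gives $I_j=t^jA_{m-j}t^{-j}$ for $j\leq m+1$. In particular $I_{m+1}$ is trivial.
\end{proof}

\begin{propn}\label{TreeProp}
Let $w\in\Gamma_m\ast\langle x\rangle$ be nontrivial with $k$ constants, and suppose $2^r>2k$. Then $w$ has a non-solution in $\Gamma_m$ of word-length at most $4r+6m+9$.
\end{propn}

\begin{proof}
Conjugating by a power of $x$, we may assume that all the exponents in \eqref{NormalForm} are nonzero, including $a_0$ and $a_k$. We play ping-pong on the Bass--Serre tree of $\Gamma_m$ with vertex set $\Gamma_m/A_m$. A \emph{half-tree} is the set of vertices on one side of an edge.

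The vertices $v_i=t^iA_m$ form a line. By Lemma \ref{TowerLem}(ii), only the identity fixes $m+2$ consecutive vertices of this line. The element $y_j$ fixes $v_{j-m},\ldots,v_j$. It follows that $y_0$ fixes $v_0$ and moves $v_1$, and that $y_{m+1}$ fixes $v_1$ and moves $v_0$.

Let $U$ be the half-tree of vertices closer to $v_1$ than to $v_0$. Then $y_{m+1}U^c\subseteq U$, where $U^c$ is the complement of $U$. Let $U^-=t^{-1}U^c$, the half-tree of vertices closer to $v_{-1}$ than to $v_0$. The exponent sum of $t$ is well defined on vertices, and shows that $y_0v_1\neq v_{-1}$. So $v_1$, $y_0v_1$ and $v_{-1}$ are distinct neighbours of $v_0$, and $U$, $y_0U$ and $U^-$ are pairwise disjoint. In particular, $tU$ and $ty_0U$ are disjoint subsets of $U$. By induction, as $z$ ranges over the $2^r$ products of $r$ factors from $\{t,ty_0\}$, the half-trees $zU$ are pairwise disjoint. Put $Y_z=zt^mU\subseteq zU$.

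For $c\neq e$, we claim that $\Min(c)$ meets at most two of the $Y_z$. If $c$ is hyperbolic, this is because a line meets a half-tree in the empty set, a ray or the whole line. Suppose $c$ is elliptic and fixes vertices in both $Y_z$ and $Y_{z'}$, with $z\neq z'$. Then $c$ fixes the geodesic between these vertices. That geodesic contains $zv_0,\ldots,zv_{m+1}$, so $c=e$, a contradiction.

Since $2^r>2k$, some $Y=Y_z$ is disjoint from $\Min(c_i)$ for all $i$. Then
\begin{equation}\label{PingEq}
c_iY\subseteq Y^c\qquad(1\leq i\leq k).
\end{equation}
To see this, let $u\in Y$ be the endpoint of the edge defining $Y$. From a vertex of $Y\cap c_iY$, the shortest path to $\Min(c_i)$ would pass through both $u$ and $c_iu$. These two vertices are equally far from $\Min(c_i)$, so they would coincide. This would put $u$ in $\Min(c_i)$, which is impossible.

Now let $Z=U\cup U^-$ and $\phi=zt^my_{m+1}y_0$. We have $t^jZ^c\subseteq Z$ for all $j\neq0$. Also $y_0Z\subseteq U^c$, so $\phi Z\subseteq Y$. Therefore $g=\phi t\phi^{-1}$ satisfies
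\begin{equation}\label{PongEq}
g^jY^c\subseteq Y\qquad(j\neq0).
\end{equation}
By \eqref{PingEq} and \eqref{PongEq}, $w(g)$ maps the nonempty set $Y^c$ into $Y$, so $w(g)\neq e$. Finally, $|\phi|_S\leq2r+m+(2m+3)+1$, and hence $|g|_S\leq4r+6m+9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroAmenThm}]
Let $\Gamma$ be the direct limit of the groups $\Gamma_m$. The normal closure of $y_0$ in $\Gamma$ is generated by the $y_i$, and any finitely many of these lie in a conjugate of the image of some $A_m$. So $\Gamma$ is (locally finite)-by-cyclic, and in particular elementary amenable. Since the $R_m$ increase, $\Gamma_m\to\Gamma$ is injective on $B_S(R_m)$.

Let $w\in\Gx$ be nontrivial of length at most $n$, and put $m=\lceil\log_2n\rceil$. Lift each constant of $w$ to an element of $\Gamma_m$ of the same word-length. This gives a nontrivial $\tilde w\in\Gamma_m\ast\langle x\rangle$ of length at most $2^m$, which therefore has at most $2^m$ constants. Proposition \ref{TreeProp}, with $r=m+2$, provides $g\in\Gamma_m$ with $|g|_S\leq10m+17$ and $\tilde w(g)\neq e$. As $|\tilde w(g)|_S\leq R_m$, the image of $\tilde w(g)$ in $\Gamma$ is nontrivial. Thus
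\[
\M(n)\leq10\lceil\log_2n\rceil+17,
\]
and $\Gamma$ is sharply MIF.

For $w=x$, the inequality \eqref{NaorEq} says that the return probabilities of the simple random walk decay exponentially. By Kesten's theorem \cite{Kes}, this does not happen in an amenable group.
\end{proof}

\end{document}
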